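\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\SIT}{\operatorname{SIT}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\wh}{\widehat}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Hook formulas for skew $d$-complete posets]{Hook formulas for skew $d$-complete posets.\\ Macdonald weights and Okada's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the $K$-theoretic Naruse hook-length formula of Morales, Pak and Panova to a $(q,t)$-identity for every order filter of every $d$-complete poset. Their formula for \emph{standard increasing tableaux} is the leading coefficient in~$t$ at $q=0$. The sum over all filters is \emph{Okada's conjectured $(q,t)$-hook formula}, which we thereby prove for all $d$-complete posets. The results extend to multiply-laced heaps.
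\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foreword}
The hook-length formula has been extended in three directions. The Young diagram can be replaced by a $d$-complete poset, the shape can be made skew, and the fillings can be given Macdonald weights. The first two extensions are known to be compatible. Okada conjectured in 2009 that the first and the third are compatible as well. Here we give one formula which contains all three. The skew shapes also help with the straight ones: they are the unknowns in a triangular system whose solution proves Okada's conjecture.

\subsection{Straight shapes}
Let $P$ be a finite connected \emph{$d$-complete poset}, with its coloring $c$ by the vertices of a tree (see $\S$\ref{ss:dc}). Add a new maximum $\hat1$, whose color is a new vertex adjacent only to the color of the old maximum. Write $\wh S=S\cup\{\hat1\}$ for $S\subseteq P$. We write $a\sim b$ when the colors of $a,b\in\wh P$ are adjacent, and $a\approx b$ when they are equal. The \emph{depth} $\dep(u)$ is the length of a saturated chain from $u$ to~$\hat 1$, and $\delta=\delta(a,b):=\dep(a)-\dep(b)$.

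Let $\cA(P)$ be the set of \emph{$P$-partitions}, i.e.\ order-reversing maps $\sigma:P\to\{0,1,\dots\}$, extended by $\sigma(\hat1)=0$. Put $z^\sigma=\prod_u z_{c(u)}^{\sigma(u)}$ and $z[S]=\prod_{u\in S}z_{c(u)}$, and let $h_u$ be the \emph{hook monomial} of $u\in P$.

The basic example is a Young diagram $\lambda$ with maximum $(1,1)$. There $c(i,j)=j-i$, $\dep(i,j)=i+j-1$, and $h_u=z[\text{hook of }u]$. The $P$-partitions are the reverse plane partitions, and the (order) filters are the diagrams $\mu\subseteq\lambda$.

Let $f(n;m)=(t^{m+1};q)_n/(qt^m;q)_n$. \emph{Okada's weight} \cite[$\S$4]{Oka} is
\[
W(\sigma)=\frac{\prod_{a<b,\ a\sim b} f\bigl(\sigma(a)-\sigma(b);\frac{\delta-1}2\bigr)}
{\prod_{a<b,\ a\approx b} f\bigl(\sigma(a)-\sigma(b);\frac\delta2\bigr)\,f\bigl(\sigma(a)-\sigma(b);\frac\delta2-1\bigr)}\,,
\]
where the products are over $a,b\in\wh P$.

\begin{thm}[Okada's conjecture]\label{t:straight}
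For every connected $d$-complete poset $P$, we have:
\begin{equation}\tag{$q,t$-HLF}\label{eq:qtH}
\sum_{\sigma\in\cA(P)}W(\sigma)\,z^\sigma\,=\,\prod_{u\in P}\frac{(t h_u;q)_\infty}{(h_u;q)_\infty}\,.
\end{equation}
\end{thm}

\subsection{Skew shapes}
The main theorem of Morales, Pak and Panova \cite[Thm.~6.5]{MPP} is a multivariate identity. After a change of variables (see $\S$\ref{ss:lead}), it reads
\begin{equation}\tag{K-NHLF}\label{eq:K}
\sum_{T\in\SIT(\lambda/\mu)}\ \prod_{k=1}^{m(T)}\frac{z[T_{\ge k}]}{1-z[T_{\ge k}]}
\,=\,\sum_{D\in\mathcal D(\lambda/\mu)}\ \prod_{u\in\lambda\sm D}\frac{h_u}{1-h_u}\,.
\end{equation}
Here $T$ runs over standard increasing tableaux, $m(T)$ is the largest entry, $T_{\ge k}$ is the set of cells with entries $\ge k$, and $D$ runs over generalized excited diagrams.

We introduce the two parameters one at a time. For filters $F\subseteq G$ of $P$, let
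\[
\varphi_{G/F}=\frac{\prod_{a\in G\sm F,\ b\in\wh F,\ a\sim b}\bigl(1-t^{(\delta+1)/2}\bigr)}
{\prod_{a\in G\sm F,\ b\in F,\ a\approx b}\bigl(1-t^{\delta/2}\bigr)\bigl(1-t^{\delta/2+1}\bigr)}\,,
\]
and let $\varphi_{G/F}=0$ if $F\not\subseteq G$.

Next, read the elements of $P$ in a fixed order in which each comes after all those above it, and keep a \emph{current filter}, initially empty. When $u$ is read, call it \emph{open} if an element of color $c(u)$ can be added to the current filter, \emph{closed} if one can be removed, and \emph{neutral} otherwise. At an open or closed $u$ we either make this move or skip it. The set $D$ of elements at which we move is a \emph{$t$-excited diagram} of the final filter~$F$. Denote the set of these diagrams by $\cH(P/F)$, and define $\wt_D(u)$ by the table
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|ccc}
 &\text{open}&\text{closed}&\text{neutral}\\ \hline
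u\in D&1&t& \\
u\notin D&\dfrac{(1-t)h_u}{1-h_u}&\dfrac{1-t}{1-h_u}&\dfrac{1-th_u}{1-h_u}
\end{array}
\]

\begin{thm}\label{t:t}
For every filter $F$ of a connected $d$-complete poset $P$, we have:
\begin{equation}\tag{$t$-K-NHLF}\label{eq:t}
\sum_{F=F_0\subsetneq\dots\subsetneq F_m=P}\ \prod_{k=1}^m\frac{\varphi_{F_k/F_{k-1}}\,z[P\sm F_{k-1}]}{1-z[P\sm F_{k-1}]}
\,=\sum_{D\in\cH(P/F)}\ \prod_{u\in P}\wt_D(u),
\end{equation}
where the first sum is over chains of filters of any length.
\end{thm}

To introduce $q$ we need one more weight. For $S\subseteq P$, let $n_i(S)$ be the number of its elements of color~$i$. Let $N_i(S)$ be the number of elements of $\wh S$ with color adjacent to~$i$, and let $e_i(S)=2n_i(S)-N_i(S)$. We say that $S$ has \emph{type $F$} if $n_i(S)=n_i(F)$ for all~$i$. Put $s=t^{1/2}$ and $x_{\hat1}=1$, and define rational functions of variables $x_u$, $u\in P$, by
\begin{equation}\label{eq:KS}
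K^\pm_S(x)=\prod_{b\in S}s^{-1}x_b^{\,e_{c(b)}(S)}\cdot
\frac{\prod_{a\in P\sm S,\ b\in\wh S,\ a\sim b}\bigl(1-s^{\pm1}x_a/x_b\bigr)}
{\prod_{a\in P\sm S,\ b\in S,\ a\approx b}\bigl(1-x_a/x_b\bigr)\bigl(1-t^{\pm1}x_a/x_b\bigr)}\,.
\end{equation}
For $\sigma\in\cA(P)$, let $x(\sigma)$ be the point $x_u=q^{\sigma(u)}s^{\dep(u)}$, and let
\[
B_F(\sigma)=\sum_S K_S^-\bigl(x(\sigma)\bigr),
\]
summed over all $S$ of type $F$ such that $\sigma-\one_{P\sm S}\in\cA(P)$. No denominator vanishes in these terms (Lemma~\ref{l:eval}).

\begin{thm}[Main theorem]\label{t:main}
For every filter $F$ of a connected $d$-complete poset $P$, we have:
\begin{equation}\tag{$q,t$-K-NHLF}\label{eq:main}
\sum_{\sigma\in\cA(P)}W(\sigma)\,B_F(\sigma)\,z^\sigma\,=\,
\prod_{u\in P}\frac{(qt h_u;q)_\infty}{(q h_u;q)_\infty}\sum_{D\in\cH(P/F)}\ \prod_{u\in P}\wt_D(u).
\end{equation}
\end{thm}

This identity contains all the previous ones, in the following sense.

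\begin{prop}\label{p:spec}
{\rm(a)} We have $\sum_FB_F(\sigma)=1$, and the sum of \eqref{eq:main} over all $F$ is \eqref{eq:qtH}.

{\rm(b)} At $q=0$, the weight $B_F(\sigma)$ is $1$ if $\sigma^{-1}(0)=F$ and is $0$ otherwise. Thus \eqref{eq:main} becomes a sum over fillings of $P\sm F$, and grouping them by level sets gives \eqref{eq:t}.

{\rm(c)} Both sides of \eqref{eq:t} are polynomials in $t$. For $P=\lambda$ and $F=\mu$, the coefficient of $(-t)^{|\lambda/\mu|}$ is \eqref{eq:K}.
\end{prop}

\subsection{Motivation and background}
The skew hook formula for $d$-complete posets is due to Naruse and Okada \cite{NO}. They evaluate the generating function of $(P\sm F)$-partitions, which up to the factor $z[P\sm F]$ is the LHS of \eqref{eq:t} at $t=0$. Mihalcea, Naruse and Su \cite{MNS1} found a cohomological hook formula for general Weyl group elements.

For Young diagrams, the process which defines $\cH(P/F)$ is the \emph{stochastic six-vertex model}. In that case Theorem~\ref{t:t} restates a result of Borodin, Bufetov and Wheeler \cite{BBW} on Hall--Littlewood processes. In finite type, the recursion behind it is closely related to the Chevalley and Pieri formulas for motivic Chern classes \cite{MNS2,FGSX}. Borodin \cite{Bor} used observables of a single Macdonald-distributed partition whose expectations do not depend on~$q$. The weights $B_F$ are observables of this kind which involve all diagonals at once. To our knowledge, Theorem~\ref{t:main} is new even for Young diagrams.

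Theorem~\ref{t:straight} was proved for Young diagrams by Adachi and Okada, for shifted diagrams by Okada (see \cite{Oka}), and for the classes of \emph{birds} and \emph{banners} by Ishikawa \cite{Ish}. Series of the same kind occur as vertex functions of zero-dimensional quiver varieties, for which a product formula is conjectured in \cite[Conj.~1.5]{DKL}. That conjecture is known in type~$A$, for minuscule framings in type~$D$ \cite{DJ}, and for certain slant sums of these \cite{DKL}. According to \cite{DKL}, Nakajima, Okounkov and Zhou have a proof in preparation for types $ADE$. The tree of colors of a $d$-complete poset need not be of finite type, and we know of no earlier proof of Theorem~\ref{t:straight} in general.

\subsection{Proof ideas}
As in \cite{MPP} and \cite{NO}, we obtain the sum over chains by iterating a Pieri rule. Ours is an identity between sums of the functions $K_S^+$ and $K_S^-$, and it does not involve~$q$. We prove it by deleting one minimal element at a time, using a residue identity in the spirit of Kajihara and Noumi \cite{KN}. The induction is completed by interpolation with the wheel conditions familiar from shuffle algebras \cite{FO}. A shift of the summation variable then shows that the LHS of \eqref{eq:main} satisfies the same triangular system for all~$q$. The one remaining unknown is found from a $q$-difference equation. We use neither Macdonald polynomials nor the classification of $d$-complete posets.

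\subsection{Paper structure}
Section~\ref{s:posets} collects what we need about posets, and Section~\ref{s:pieri} proves the Pieri rule. Theorem~\ref{t:t} is proved in Section~\ref{s:excited}, Theorem~\ref{t:straight} in Section~\ref{s:straight}, and Theorem~\ref{t:main} in Section~\ref{s:skew}. There we also extend all three theorems to the multiply-laced heaps treated in \cite{NO}. Section~\ref{s:final} contains remarks and open problems.

\section{Posets, colors and hooks}\label{s:posets}

\subsection{$d$-complete posets}\label{ss:dc}
We use only the following properties, which come from \cite{Pro,Ste}; see \cite[$\S$2]{NO} and \cite[$\S$4]{Oka}. They hold also for every filter of $P$, with the inherited coloring. A \emph{neighbor} of the color $i$ is an element of $\wh P$ whose color is adjacent to~$i$.

\begin{itemize}
\item[(P1)] The colors of $\wh P$ form a tree. If $b$ covers $a$, then $a\sim b$. If $a\sim b$ or $a\approx b$, then $a,b$ are comparable. All saturated chains from a given element to $\hat1$ have the same length.
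\item[(P2)] If $u\in P$ has $m$ elements of its own color above it, then exactly $2m+1$ neighbors of $c(u)$ lie above it.
\item[(P3)] Let $v$ be a minimal element of $P$, of color $i$. Then $h_v=z_i$. The other hook monomials of $P$ are obtained from those of $P-v$ by the substitution $\rho_i$, which sends $z_i$ to $z_i^{-1}$, sends $z_j$ to $z_iz_j$ for $j$ adjacent to $i$, and fixes the other variables.
\end{itemize}

Property (P2) says that $P$ is the heap of a dominant minuscule element, and (P3) says that the $h_u$ are the exponentials of its inversions. By (P1), the only filter of type $F$ is $F$ itself.

\begin{lemma}\label{l:color}
Let $u_1>\dots>u_k$ be the elements of color $i$. Exactly one neighbor of $i$ lies above $u_1$, and it covers $u_1$. Exactly two neighbors $y_j,y_j'$ lie between $u_j$ and $u_{j+1}$. They can be labeled so that $u_j$ covers $y_j$ and $y_j'$ covers $u_{j+1}$. Either $y_j>y_j'$, or $\delta(u_{j+1},u_j)=2$ and $y_j,y_j'$ have equal depth and different colors.
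\end{lemma}

In the last case we call $\{u_j,y_j,y_j',u_{j+1}\}$ a \emph{diamond of color $i$} with \emph{sides} $y_j,y_j'$.

\begin{proof}
The counts follow from (P2). The first and last interior elements of a saturated chain from $u_j$ to $u_{j+1}$ are neighbors, and they are distinct if $\delta>2$. If $\delta=2$, the two neighbors have equal depth. They are then incomparable, so their colors differ.
\end{proof}

\begin{lemma}\label{l:pairs}
Let $i$ be the color of a minimal element of $P$, and let $F$ be a filter. Then $e_i(F)\in\{-1,0,1\}$. An element of color $i$ can be added to $F$ if and only if $e_i(F)=-1$. One can be removed if and only if $e_i(F)=1$.
\end{lemma}

\begin{proof}
Let $n=n_i(F)$. If $n\ge1$, then $\wh F$ contains the $2n-1$ neighbors above $u_n$, and it contains no others exactly when $u_n$ is removable. If $n<k$, the neighbors in $\wh F$ are among the $2n+1$ above $u_{n+1}$, and all of these occur exactly when $u_{n+1}$ is addable. Finally, $N_i(P)=2k-1$, since $u_k$ is minimal.
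\end{proof}

Thus, once a minimal element of color $i$ is fixed, the filters split into \emph{neutral} ones, with $e_i=0$, and \emph{pairs} $F^-\subset F^+$ which differ by one element of color~$i$.

\subsection{A quadratic form}
For $a,b\in\wh P$, let $(a,b)$ be $2$ if $a\approx b$, be $-1$ if $a\sim b$, and be $0$ otherwise. Extend this additively to subsets, and put $Q(U)=\frac12(U,U)$. Then $e_{c(u)}(S)=(\wh S,u)$, and (P2) becomes
\begin{equation}\label{eq:P2}
\sum_{b>u}(b,u)=-1\qquad\text{for all } u\in P.
\end{equation}

\begin{lemma}\label{l:Q}
{\rm(a)} $Q(\wh F)=1$ for every filter $F$.

{\rm(b)} $Q(U)\ge1$ for every nonempty $U\subseteq\wh P$.

{\rm(c)} $\sum_{b\in F}e_{c(b)}(F)\dep(b)=|F|$ for every filter $F$.
\end{lemma}

\begin{proof}
(a) Build $F$ from the top. By \eqref{eq:P2}, no step changes $Q$.

(b) Use induction on $|P|$. Let $v$ be minimal, of color $i$, and let $k=n_i(P)$. If $U$ has fewer than $k$ elements of color $i$, we may assume that $v\notin U$, since $Q$ depends only on the color counts. Otherwise $v\in U$, and $Q(U)-Q(U-v)\ge 1+2(k-1)-(2k-1)=0$. Now either $U=\{v\}$, or induction applies to $U-v$.

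(c) By Lemma~\ref{l:color}, adding the element $u_m$ to a filter increases the sum by
\[
\dep u_m+2\sum_{j<m}\dep u_j-(\dep u_1-1)-\sum_{j<m}(\dep u_j+\dep u_{j+1})=1.\qedhere
\]
\end{proof}

\begin{lemma}\label{l:deg}
Assign to $z_j$ the degree $e_j(P)$. Then every $h_u$ has degree $1$, and $z^\sigma$ has positive degree for every nonzero $\sigma\in\cA(P)$.
\end{lemma}

\begin{proof}
Let $v$ be minimal, of color $i$. Then $e_i(P)=1$, and $\rho_i(z_j)$ has degree $e_j(P-v)$. So the first claim follows from (P3) by induction. For a filter $G\ne P$, the degree of $z[P\sm G]$ is
\[
(\wh P,P\sm G)=Q(\wh P)+Q(P\sm G)-Q(\wh G)=Q(P\sm G)\ge1.
\]
Every $z^\sigma$ is a product of such monomials.
\end{proof}

\section{Rational functions and the Pieri rule}\label{s:pieri}

\subsection{Definition and evaluation}
For filters $F,G$ of $P$, let $M^\pm_{G,F}$ be the sum of $K_S^\pm$ over all $S\subseteq G$ of type $F$, where $P$ is replaced by $G$ in \eqref{eq:KS}. This function is symmetric in the variables of each color, and it is zero unless $F\subseteq G$. Let $M^\pm_G$ be the column vector $(M^\pm_{G,F})_F$, indexed by the filters of~$P$.

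\begin{lemma}\label{l:eval}
Let $\sigma\in\cA(G)$ and $x_u=x(\sigma)_u(1+\varepsilon\eta_u)$, where the numbers $\eta_u$ are distinct within each color. If $\sigma\pm\one_{G\sm S}\in\cA(G)$, then no denominator of $K_S^\pm$ vanishes at $\varepsilon=0$. Otherwise $K^\pm_S\to0$ as $\varepsilon\to0$.
\end{lemma}

\begin{proof}
Take the minus sign. A factor of the numerator vanishes at $x(\sigma)$ exactly when $b\in\wh S$ covers $a\notin S$ and $\sigma(a)=\sigma(b)$. Call such a cover \emph{bad}. We have $\sigma-\one_{G\sm S}\in\cA(G)$ if and only if there is no bad cover. A factor of the denominator vanishes exactly when $b\in S$ and $a\notin S$ are the top and bottom of a diamond on which $\sigma$ is constant, and this zero is simple in~$\varepsilon$. Call such a diamond \emph{bad}.

A bad diamond contains two bad covers, one at each side. A cover lies in at most two diamonds, at most one for each of the two colors of its ends. Suppose that bad diamonds exist, and take one whose color is farthest from $c(\hat1)$ in the tree. Its sides have different colors, so one of these colors is farther still. The bad cover at that side lies in no other bad diamond. Hence there are more bad covers than bad diamonds, which proves the claim.

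For the plus sign the argument is the same, with $a$ above~$b$.
\end{proof}

We write $M^\pm_{G,F}(\sigma)$ for the limit of $M^\pm_{G,F}$ along any such line. By Lemmas~\ref{l:eval} and~\ref{l:Q}(c),
\begin{equation}\label{eq:values}
M^-_{P,F}(\sigma)=B_F(\sigma),\qquad M^+_{G,F}(0)=\varphi_{G/F}.
\end{equation}

\subsection{A residue identity}
Let $p=s^{\pm1}$. Let $A=A_0\sqcup A_1$ be a finite set of nonzero elements of a field containing $\mathbb Q(s)$, no two with ratio~$p^2$. Write $\Pi(X)$ for the product of the elements of~$X$. Define $L_m(x_1,\dots,x_k)$ to be
\begin{equation}\label{eq:L}
\frac1{s^m\,\Pi(A_0)^m}\sum_{S\subseteq[k],\,|S|=m}\ \prod_{j\in S}x_j^{2m-|A_0|}\cdot
\frac{\prod_{l\notin S,\,a\in A_0}(1-px_l/a)\prod_{j\in S,\,a\in A_1}(1-pa/x_j)}
{\prod_{l\notin S,\,j\in S}(1-x_l/x_j)(1-p^2x_l/x_j)}\,.
\end{equation}

\begin{lemma}\label{l:res}
Let $A=U\sqcup V$, where $|U|$ and $|V|$ differ by at most $1$. Put $\ell_m=L_m(p^{-1}U)$ and $\ell'_m=L_m(pV)$. If $|A_0|=2m$, then $\ell_m=\ell'_m$. If $|A_0|=2m-1$, then
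\[
\ell_{m-1}=(s/p)\,\ell'_m,\qquad \ell_m=(sp)^{-1}\ell'_{m-1}+(1-p^{-2})\,\ell'_m.
\]
\end{lemma}

\begin{proof}
Write $U_j=U\cap A_j$ and $V_j=V\cap A_j$. For any $m$, put
\[
m'=|A_0|-m,\qquad r=m-|U_0|=|V_0|-m',\qquad e=m-m'=|U_0|-|V_0|+2r.
\]
A term of $\ell_m$ vanishes unless $S=U_0\cup J$ with $J\subseteq U_1$. A term of $\ell'_{m'}$ vanishes unless $S=V_0\sm J$ with $J\subseteq V_0$. In both cases $|J|=r$. After cancellation, the last fraction in \eqref{eq:L} equals $\prod_{a\in J\cup V_1,\,b\in U_0\cup J}(1-p^2a/b)$ times
\[
\frac{\prod_{a\in U_1\sm J,\,b\in V_0}(1-a/b)}{\prod_{a\in U_1\sm J,\,b\in J}(1-a/b)}
\qquad\text{or}\qquad
\frac{\prod_{a\in U_1,\,b\in V_0\sm J}(1-a/b)}{\prod_{a\in J,\,b\in V_0\sm J}(1-a/b)}\,,
\]
respectively. Both are residues of a single function,
\[
\Omega_r=\frac1{r!}\prod_{j\ne l}\Bigl(1-\frac{y_j}{y_l}\Bigr)\prod_{j,l}\Bigl(1-\frac{p^2y_j}{y_l}\Bigr)
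\prod_{j=1}^r y_j^{e}\,\frac{\prod_{a\in U_0}(1-p^2y_j/a)\prod_{a\in V_1}(1-p^2a/y_j)}{\prod_{a\in U_1}(1-a/y_j)\prod_{a\in V_0}(1-y_j/a)}\,.
\]
Namely, let $I_r$ be the sum of the residues of $\Omega_r\prod dy_j/y_j$ at the points of $U_1^{\,r}$. Let $I_r'$ be $(-1)^r$ times the same sum over $V_0^{\,r}$, and let both be $0$ for $r<0$. Points with a repeated coordinate contribute nothing. Therefore
\begin{equation}\label{eq:II}
\ell_m=\frac{\Theta\, I_r}{(sp^e)^{m}\,\Pi(U_0)^{m'}\Pi(V_0)^{m}}\,,\qquad
\ell'_{m'}=\frac{\Theta\, I'_r}{(sp^e)^{m'}\,\Pi(U_0)^{m'}\Pi(V_0)^{m}}\,,
\end{equation}
where $\Theta=\prod_{a\in U_1,\,b\in V_0}(1-a/b)\prod_{a\in V_1,\,b\in U_0}(1-p^2a/b)$.

The function $\Omega_r$ is a Laurent polynomial times a product of functions of one variable, so we may apply the residue theorem to each variable separately. It is $O(y_1^{2+|U|-|V|})$ at $y_1=0$, so there is no residue at~$0$. It is $O(y_1^{2e-2})$ at $y_1=\infty$. Hence $I_r=I_r'$ for $e\le0$. By \eqref{eq:II}, the cases $e=0$ and $e=-1$ are the first two identities.

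For $e=1$, the value of $\Omega_r$ at $y_1=\infty$ is $\frac\kappa r\,\Omega_{r-1}(y_2,\dots,y_r)$, where
\[
\kappa=(p^2-1)\,p^{2m-2}\,\Pi(V_0)/\Pi(U_0).
\]
The function $\Omega_{r-1}$ has $e=-1$, so it vanishes at infinity. Thus at most one variable can be sent to infinity, and $I_r=I_r'+\kappa I'_{r-1}$. Substituting this into \eqref{eq:II} gives the third identity.
\end{proof}

\subsection{Reflections}\label{ss:refl}
Fix a minimal element $v$ of $P$, of color $i$. Define matrices $T^\pm$, with rows and columns indexed by the filters of $P$. They act as the identity on neutral coordinates, and on each pair of coordinates $(F^-,F^+)$ by
\[
T^-=\begin{pmatrix}0&t\\1&1-t\end{pmatrix},\qquad T^+=\begin{pmatrix}1-t&t\\1&0\end{pmatrix}.
\]
Both have column sums $1$ and satisfy the Hecke relation $T^2=(1-t)T+t$.

\begin{lemma}\label{l:refl}
Let either $G=G'$ be neutral, or $(G',G)$ be a pair. Split the neighbors of $i$ in $\wh G$ as $Y\sqcup Y'$, with $|Y|=n_i(G)$ and $|Y'|=n_i(G')$. Give the variables of color $i$ the values $sx_y$ $(y\in Y)$ in $G$, and the values $x_y/s$ $(y\in Y')$ in $G'$. Then
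\[
M_G^\pm=T^\pm M^\pm_{G'}.
\]
\end{lemma}

\begin{proof}
Fix the part $S_0$ of $S$ which is not of color $i$. Let $A$ be the set of variables $x_y$ for $y\in Y\cup Y'$, and let $A_0$ consist of those with $y\in\wh S_0$. The sum of $K_S^\pm$ over all choices of $m$ elements of color $i$ is $L_m$, with $p=s^{\pm1}$, times a factor that depends neither on $m$ nor on the variables of color~$i$. This factor is the same for $G$ and $G'$.

If $S$ has type $F$, then $|A_0|=N_i(F)$. By Lemma~\ref{l:pairs}, this number is $2m$ when $F$ is neutral with $n_i(F)=m$. It is $2m-1$ when $F$ belongs to a pair with $n_i(F^+)=m$. Now apply Lemma~\ref{l:res}. For $p=s^{-1}$, take $(U,V)$ corresponding to $(Y,Y')$; the identities give $T^-$. For $p=s$, take $(U,V)$ corresponding to $(Y',Y)$; solving the identities for $\ell'$ gives~$T^+$.
\end{proof}

Let $C$ be the triangular matrix with entries $C_{F,G}=\varphi_{G/F}$, and let $C_G$ be its column~$G$.

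\begin{lemma}\label{l:CT}
We have $C_{G^+}=T^+C_{G^-}$ for every pair, and $CT^-=T^+C$.
\end{lemma}

\begin{proof}
Take $G,G'$ as in Lemma~\ref{l:refl}, with $n=n_i(G)$. If $n\ge1$, let $Y$ consist of the neighbor above $u_1$ and of $y_1',\dots,y'_{n-1}$. Then $Y'$ consists of $y_1,\dots,y_{n-1}$, together with one more neighbor if $G$ is neutral. By Lemma~\ref{l:color}, this extra neighbor has depth $\dep(u_n)+1$. If $n=0$, both sets are empty.

Let the variables of the other colors tend to $x(0)$ along a generic line. Then the variables of color $i$ tend to $x(0)$ as well, in both $G$ and $G'$, with distinct slopes~$\eta$. So Lemma~\ref{l:refl} and \eqref{eq:values} give $C_G=T^+C_{G'}$.

This says that $CT^-$ and $T^+C$ agree in the neutral columns and in the columns $G^-$. In the column $G^+$, the Hecke relation gives $T^+C_{G^+}=tC_{G^-}+(1-t)C_{G^+}$, as required.
\end{proof}

\subsection{Pieri rule}

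\begin{thm}\label{t:pieri}
We have the following identities of rational functions:
\[
\sum_FM^-_{P,F}=1,\qquad M^+_{P,F}=\sum_{G\supseteq F}\varphi_{G/F}\,M^-_{P,G}\,.
\]
\end{thm}

\begin{proof}
Use induction on $|P|$, the empty poset being trivial. Let $v,i$ be as above, and let $P'=P-v$. Denote the variables of color $i$ by $x_1=x_v,x_2,\dots,x_k$, and let $A$ be the set of the $2k-1$ variables of the neighbors of~$i$. Let $\Delta$ be the difference of the two sides of one of the identities. We regard it as a symmetric function of $x_1,\dots,x_k$ and establish four properties.

\smallskip
(1) \emph{We have $\Delta=O(x_1)$ at $x_1=\infty$, and $\Delta=0$ at $x_1=0$.}
By \eqref{eq:L}, the term $K_S^\pm$ is $O(x_1^{|e_i(S)|})$ at infinity, and $|e_i(S)|\le1$. If $v\in S$ and $m=n_i(S)$, its order at $x_1=0$ is $2m-|A_0|-|A_1|+2(k-m)=1$. If $v\notin S$, its value at $x_1=0$ is the same term for $P'$. Hence $M_P^\pm=M_{P'}^\pm$ at $x_1=0$, and induction applies.

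\smallskip
(2) \emph{The function $g=\Delta\cdot\prod_{j\ne l}(x_j-tx_l)/(x_1\cdots x_k)$ is a symmetric polynomial of degree at most $2k-2$ in each variable.}
The simple poles at $x_j=x_l$ cancel by symmetry, and those at $x_j=tx_l$ have been cleared. The rest follows from~(1).

\smallskip
(3) \emph{We have $g=0$ when $x_1=sa$ and $x_2=a/s$, for $a\in A$.}
The factor $x_1-tx_2$ vanishes there. It is canceled only in those terms of \eqref{eq:L} in which $\{l,j\}=\{1,2\}$, $l\notin S$, $j\in S$, $x_l=a/p$ and $x_j=pa$. Such a term contains either $1-px_l/a$ or $1-pa/x_j$ in its numerator, so it vanishes too.

\smallskip
(4) \emph{We have $g(sa_1,\dots,sa_k)=0$ for distinct $a_1,\dots,a_k\in A$.}
Apply Lemma~\ref{l:refl} to the pair $(P',P)$. By Lemma~\ref{l:CT} and induction,
\[
M_P^+-CM_P^-=T^+M^+_{P'}-CT^-M^-_{P'}=T^+\bigl(M^+_{P'}-CM^-_{P'}\bigr)=0.
\]
The first identity also holds at this point, since $T^-$ has column sums~$1$.

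\smallskip
We now show by downward induction on $r$ that $g(sa_1,\dots,sa_r,x_{r+1},\dots,x_k)=0$ for distinct $a_1,\dots,a_r\in A$. The case $r=k$ is~(4). For $r<k$, this polynomial in $x_{r+1}$ vanishes at the $2k-1-r$ points $sa$ with $a\in A\sm\{a_1,\dots,a_r\}$. By~(3), it also vanishes at the $r$ points $a_j/s$. These are $2k-1$ distinct roots, so it is zero by~(2). The case $r=0$ gives $\Delta=0$.
\end{proof}

\section{Generalized excited diagrams}\label{s:excited}

\subsection{The triangular system}
Denote the LHS of \eqref{eq:t} by $Z_F$ and its RHS by $\Psi_F$. Consider the system
\begin{equation}\label{eq:sys}
X_F=z[P\sm F]\sum_{G\supseteq F}\varphi_{G/F}\,X_G\qquad\text{for all filters }F.
\end{equation}
Move the term $G=F$ to the left and iterate. This shows that every solution satisfies $X_F=Z_FX_P$.

\begin{proof}[Proof of Theorem~\ref{t:t}]
Since $\cH(P/P)=\{P\}$, we have $\Psi_P=1$. It thus suffices to show that $\Psi$ solves \eqref{eq:sys}. Let $v$ be the last element read, let $i=c(v)$, and let $\Psi'$ be the corresponding vector for $P'=P-v$, extended by zeros. Define
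\[
R^\pm=\frac{T^\pm-z_i(T^\pm+t-1)}{1-z_i}\,.
\]
On neutral coordinates these matrices act by $(1-tz_i)/(1-z_i)$, and on pairs by
\[
R^-=\begin{pmatrix}\frac{(1-t)z_i}{1-z_i}&t\\[2pt]1&\frac{1-t}{1-z_i}\end{pmatrix},\qquad
R^+=\begin{pmatrix}\frac{1-t}{1-z_i}&t\\[2pt]1&\frac{(1-t)z_i}{1-z_i}\end{pmatrix}.
\]
By (P3) and the table of weights, $\Psi=R^-\rho_i(\Psi')$. By Lemma~\ref{l:CT}, $CR^-=R^+C$.

Let $E$ and $E'$ be the diagonal matrices with entries $z[P]/z[F]$ and $z[P']/z[F]$. The entries of $\rho_i(E')$ are $z[P\sm F]\,z_i^{e_i(F)}$. So $\rho_i(E')$ is obtained from $E$ by exchanging the two entries of each pair, which are in the ratio $z_i:1$. This gives $ER^+=R^-\rho_i(E')$. By induction $E'C\Psi'=\Psi'$, and hence
\[
EC\Psi=ER^+C\rho_i(\Psi')=R^-\rho_i(E'C\Psi')=R^-\rho_i(\Psi')=\Psi.\qedhere
\]
\end{proof}

All column sums of $R^-$ equal $(1-tz_i)/(1-z_i)$. Therefore
\begin{equation}\label{eq:sum}
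\sum_FZ_F=\sum_F\Psi_F=\prod_{u\in P}\frac{1-th_u}{1-h_u}\,.
\end{equation}

\subsection{The leading coefficient}\label{ss:lead}

\begin{lemma}\label{l:phi}
Let $F\subseteq G$ be filters and $n=|G\sm F|$. If $G\sm F$ is an antichain, then $\varphi_{G/F}=(1-t)^n$. Otherwise $\varphi_{G/F}$ is a polynomial of degree less than~$n$.
\end{lemma}

\begin{proof}
Use induction on $|G|$, the case $n=0$ being clear. Let $v$ be minimal in $G\sm F$, and let $G'=G-v$. By Lemma~\ref{l:CT} for the poset $G$, the function $\varphi_{G/F}$ equals
\[
\varphi_{G'/F}\,,\qquad \varphi_{G'/F^-}\,,\qquad\text{or}\qquad(1-t)\varphi_{G'/F}+t\varphi_{G'/F^+}\,,
\]
according as $F$ is neutral, $F=F^+$, or $F=F^-$. For an antichain we are in the third case with $F^+=F\cup\{v\}\not\subseteq G'$, and the claim follows.

Otherwise, choose $v$ so that it is covered by some $y\in G\sm F$. The neutral case is immediate. In the other two cases, $G'\sm F^-$ contains both $y$ and the element of $F^+\sm F^-$. These are comparable, so $G'\sm F^-$ is not an antichain, and the bound follows by induction.
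\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:spec}{\rm(c)}]
Let $n=|P\sm F|$. By Lemma~\ref{l:phi}, the coefficient of $(-t)^n$ on the LHS comes from the chains in which every $F_k\sm F_{k-1}$ is an antichain. Filling $F_k\sm F_{k-1}$ with $k$ identifies these chains with standard increasing tableaux, and gives the LHS of~\eqref{eq:K}.

On the RHS, a diagram with $j$ removals has weight of degree $n-j$. For $j=0$, the coefficient of $(-t)^n$ is a product over $u\notin D$. Its factors are $1+\frac{h_u}{1-h_u}$ for closed $u$, and $\frac{h_u}{1-h_u}$ for all other~$u$. Expanding, we obtain $\sum_{D^*}\prod_{u\notin D^*}\frac{h_u}{1-h_u}$, where $D^*$ is the union of such a $D$ with any set of closed elements.

To identify these sets, let $w_G$ be the Weyl group element attached to a filter $G$. It is the shortest element in its coset modulo the stabilizer of the fundamental weight of~$P$. By \cite[$\S$3]{NO} (see also \cite[Prop.~4.8]{GK}), a subset of $P$ is a generalized excited diagram of $F$ if and only if the Demazure product of its simple reflections is~$w_F$. Compute this product from the top, and suppose that it currently equals $w_G$. An open element adds an element to $G$, and a closed element changes nothing. A neutral element produces a longer element of the same coset. After that, no further left multiplication can produce a shortest coset representative. So the sets $D^*$ are exactly the generalized excited diagrams.
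\end{proof}

To recover the notation of \cite[Thm.~6.5]{MPP}, take $d\ge\ell(\lambda)$ and substitute $z_c=(1+\beta y_{c+d+1})/(1+\beta y_{c+d})$. The products telescope:
\[
\frac1{z[\lambda/\nu]}=\prod_{i=1}^d\frac{1+\beta y_{\nu_i+d-i+1}}{1+\beta y_{\lambda_i+d-i+1}}\,,\qquad
\frac{h_{(i,j)}}{1-h_{(i,j)}}=\frac{1+\beta y_{\lambda_i+d-i+1}}{\beta\,(y_{d+j-\lambda'_j}-y_{\lambda_i+d-i+1})}\,.
\]

\section{Hook formula for straight shapes}\label{s:straight}

\subsection{Shifting a $P$-partition}

\begin{lemma}\label{l:shift}
Let $S$ have the type of a filter. Suppose that $\tau$ and $\sigma=\tau+\one_{P\sm S}$ are both $P$-partitions. Then
\[
W(\sigma)\,K_S^-\bigl(x(\sigma)\bigr)=W(\tau)\,K_S^+\bigl(x(\tau)\bigr).
\]
\end{lemma}

\begin{proof}
The monomial factors in \eqref{eq:KS} agree, since $\sigma=\tau$ on~$S$. Only pairs with $a\notin S$ and $b\in\wh S$ contribute to $W(\sigma)/W(\tau)$. For such a pair put $y=x(\sigma)_a/x(\sigma)_b$, so that $x(\tau)_a/x(\tau)_b=y/q$. We use
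\[
\frac{f(n;m)}{f(n-1;m)}=\frac{1-q^{n-1}t^{m+1}}{1-q^nt^m}\,.
\]
If $a<b$, the pair contributes
\[
\frac{1-sy/q}{1-y/s}\quad\text{when }a\sim b,\qquad\quad\frac{(1-y)(1-y/t)}{(1-y/q)(1-ty/q)}\quad\text{when }a\approx b.
\]
This is exactly its contribution to $K_S^+(x(\tau))/K_S^-(x(\sigma))$. If $a>b$, the same formula gives these expressions multiplied by $(q/t)^{-(a,b)}$.

It remains to show that the sum of $(a,b)$ over $a\notin S$, $b\in S$ with $a>b$ is zero. By \eqref{eq:P2}, the sum over all $a\in\wh P$, $b\in S$ with $a>b$ is $-|S|$. By (P1) and Lemma~\ref{l:Q}(a), the part of it with $a\in\wh S$ is $Q(\wh S)-|\wh S|=-|S|$ as well.
\end{proof}

Denote the LHS of \eqref{eq:main} by $\Gamma_F$. It is a formal power series in~$z$.

\begin{prop}\label{p:Gamma}
We have $\Gamma_F=Z_F\,\Gamma_P$.
\end{prop}

\begin{proof}
The series $\Gamma_F$ is a sum over pairs $(\tau,S)$ as in Lemma~\ref{l:shift}, with $S$ of type $F$. For these pairs $z^\sigma=z[P\sm F]\,z^\tau$. By Lemmas~\ref{l:shift} and~\ref{l:eval}, and then by Theorem~\ref{t:pieri},
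\[
\Gamma_F=z[P\sm F]\sum_{\tau\in\cA(P)}W(\tau)\,M^+_{P,F}(\tau)\,z^\tau=z[P\sm F]\sum_{G\supseteq F}\varphi_{G/F}\,\Gamma_G.
\]
Thus $\Gamma$ solves \eqref{eq:sys}.
\end{proof}

\subsection{The difference equation}

\begin{proof}[Proof of Theorem~\ref{t:straight}]
Let $\Phi$ and $\Phi_0$ be the LHS and the RHS of \eqref{eq:qtH}. Let $\theta$ be the operator which multiplies each monomial of degree $n$, in the sense of Lemma~\ref{l:deg}, by~$q^n$. By Lemma~\ref{l:Q}(c), we have $B_P(\sigma)z^\sigma=\theta(z^\sigma)$, so $\Gamma_P=\theta\Phi$. By Theorem~\ref{t:pieri}, we have $\sum_F\Gamma_F=\Phi$. Now Proposition~\ref{p:Gamma} and \eqref{eq:sum} give
\[
\Phi=\theta\Phi\cdot\prod_{u\in P}\frac{1-th_u}{1-h_u}\,.
\]
Since $\theta h_u=qh_u$, the product $\Phi_0$ satisfies the same equation. Hence $\Phi/\Phi_0$ is fixed by~$\theta$. Its constant term is $1$, and all its other monomials have positive degree by Lemma~\ref{l:deg}. Therefore $\Phi=\Phi_0$.
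\end{proof}

\section{Hook formula for skew shapes}\label{s:skew}

\subsection{Multivariate formulas}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:Gamma} and Theorems~\ref{t:straight} and~\ref{t:t}, we have $\Gamma_F=\theta\Phi_0\cdot\Psi_F$. This is \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:spec}{\rm(a)} and {\rm(b)}]
Part (a) follows from Theorem~\ref{t:pieri} and \eqref{eq:sum}.

For (b), consider a term $S$ of $B_F(\sigma)$, and let $G_j=\{u\in P:\sigma(u)<j\}$. A nonzero factor $1-q^nt^m$ has order $\min(0,n)$ at $q=0$. So the order of the term is
\begin{align*}
&\sum_{b\in S}\sigma(b)\,(\wh S,b)+\sum_{a\in P\sm S,\ b\in S}(a,b)\max\bigl(0,\sigma(b)-\sigma(a)\bigr)\\
&\qquad=\sum_{j\ge1}(\wh S\cup G_j,\,S\sm G_j)=\sum_{j\ge1}\bigl[Q(\wh S\cup G_j)-1+Q(S\sm G_j)\bigr],
\end{align*}
where we used $Q(\wh G_j)=1$. By Lemma~\ref{l:Q}(b), this is positive unless $S\subseteq G_1$. On the other hand $S\supseteq G_1$, because $\sigma-\one_{P\sm S}\ge0$. So only $S=G_1$ survives at $q=0$. This term occurs exactly when $F=G_1$, and its value is $1$ by Lemma~\ref{l:Q}(c).

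Finally, let $F=F_0\subsetneq\dots\subsetneq F_m=P$ be the distinct sets among the $G_j$. At $q=0$ we have $f(n;m)=1-t^{m+1}$ for $n\ge1$, so $W(\sigma)=\prod_k\varphi_{F_k/F_{k-1}}$. Summing $z^\sigma$ over all $\sigma$ with a given chain yields the LHS of~\eqref{eq:t}.
\end{proof}

\begin{ex}
Let $\lambda/\mu=22/1$, and write $a,b,c$ for $z_1,z_{-1},z_0$. The hook monomials are $abc$, $ac$, $bc$, $c$. The $t$-excited diagrams are $\{(1,1)\}$ and $\{(2,2)\}$, so
\[
\Psi_\mu=\frac{(1-t)^3abc^2}{(1-ac)(1-bc)(1-c)}+\frac{(1-t)\,abc\,(1-tac)(1-tbc)}{(1-abc)(1-ac)(1-bc)}\,.
\]
The reverse plane partitions $\begin{smallmatrix}0&1\\1&2\end{smallmatrix}$ and $\begin{smallmatrix}1&1\\1&1\end{smallmatrix}$ give the coefficient of $abc^2$ on the LHS of \eqref{eq:main}. Comparing it with the RHS, we get
\[
\frac{(1-t)^3}{(1-q)(1-qt)}+\frac{qt^2(1-t)^2}{1-qt}=(1-t)^3+\frac{q(1-t)^2}{1-q}\,.
\]
\end{ex}

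\subsection{Multiply-laced heaps}
Let $P$ now be a colored poset with a maximum which satisfies (P1). Root the tree of colors at $c(\hat1)$. Suppose that each color $i$ has a positive integer $d_i$ which divides those of its children, with $d=1$ for $\hat1$ and for the maximum of~$P$. Write $d_u=d_{c(u)}$ and $d_{ab}=\max(d_a,d_b)$. Put $(a,b)=2d_{ab}$ if $a\approx b$, and $(a,b)=-d_{ab}$ if $a\sim b$. In place of (P2), assume that $\sum_{b>u}(b,u)=-d_u$ for all $u\in P$. Every connected heap of a dominant minuscule element in a symmetrizable Kac--Moody Weyl group has this form \cite[$\S$3]{Ste}.

Count a neighbor $b$ of the color $i=c(u)$ with \emph{multiplicity} $-(b,u)/d_i$. Then (P2) holds as stated, and $e_i(S)=(\wh S,u)/d_i$. The hook monomials are given by (P3), with $z_j$ sent to $z_j$ times $z_i$ raised to this multiplicity.

Lemma~\ref{l:color} acquires a third case: a single neighbor $y$ of multiplicity $2$, which is covered by $u_j$ and covers $u_{j+1}$. Going down the poset from $\zeta_{\hat1}=1$, choose roots of unity $\zeta_u$ as follows. In the third case put $\zeta_{u_{j+1}}=\zeta_{u_j}\exp(\pi\sqrt{-1}/d_i)$. Otherwise put $\zeta_u=\zeta_b$ for some $b$ covering~$u$. Then $(\zeta_a/\zeta_b)^{d_{ab}}=1$ for every cover; for a diamond, this holds because all four covers have $d_{ab}=d_i$.

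We modify the definitions as follows.
\begin{itemize}
\item Put $x(\sigma)_u=\zeta_uq^{\sigma(u)}s^{\dep(u)}$.
\item In $W$, $\varphi$ and $K_S^\pm$, raise $X$ to the power $d_{ab}$ in each binomial $1-X$ attached to a pair $(a,b)$. In $W$ and $\varphi$, first multiply $X$ by $\zeta_a/\zeta_b$.
\item For $S$ of type $F$, replace the monomial in \eqref{eq:KS} by $\prod_{b\in S}x_b^{(\wh S,b)}\big/\nu_F$, where $\nu_F=\prod_{b\in F}x(0)_b^{(\wh F,b)}$.
\item On the right-hand sides, replace $q,t$ by $q^{d_u},t^{d_u}$ in each factor attached to~$u$.
\end{itemize}

\begin{thm}\label{t:multi}
With these definitions, Theorems~\ref{t:straight}, \ref{t:t} and~\ref{t:main} hold for~$P$.
\end{thm}

\begin{proof}
We go through the argument in order. Lemmas~\ref{l:pairs} and~\ref{l:Q}(a),(b) are proved as before, counting with multiplicity. Lemma~\ref{l:Q}(c) served only to make the monomial of $F$ equal to $1$ at $x(0)$, which is now true by definition. In Lemma~\ref{l:deg}, give $z_j$ the degree $d_je_j(P)$; then $h_u$ has degree~$d_u$. Lemma~\ref{l:eval} is unchanged. Indeed, the third case produces no pole, since there $(\zeta_{u_{j+1}}/\zeta_{u_j})^{d_i}=-1$.

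For the color $i$, use the variables $x^{d_i}$ and the parameters $s_i=s^{d_i}$, $t^{d_i}$. A neighbor $b$ of multiplicity $n$ contributes to $A$ the $n$ values $\omega x_b^{d_i}$ with $\omega^n=1$. The binomials of $K_S^\pm$ then factor into those of \eqref{eq:L}. The values in $A$ are distinct, and no two have ratio~$t^{d_i}$.

Let $X_j=x(0)_{u_j}^{d_i}$. By the choice of $\zeta$, at $x(0)$ the neighbor above $u_1$ has the value $X_1/s_i$. The two values between $u_j$ and $u_{j+1}$ are $s_iX_j$ and $X_{j+1}/s_i$. This is what the proof of Lemma~\ref{l:CT} requires.

It also fixes the normalization. For a pair with $n_i(F^+)=m$, let $\epsilon=\pm1$ be the ratio of $\Pi(A_0)$ to $\prod x_b^{nd_i}$, taken over the neighbors that make up~$A_0$. At $x(0)$ we have $\Pi(A_0)=X_m\prod_{j<m}X_j^2/s_i$, and hence $\nu_{F^+}/\nu_{F^-}=\epsilon s_i$. So the factors multiplying $L_{m-1}$ and $L_m$ in the proof of Lemma~\ref{l:refl} are again equal. The rest of Section~\ref{s:pieri} and the proof of Theorem~\ref{t:t} now apply, with $t^{d_i}$ in $T^\pm$ and~$R^\pm$.

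In Lemma~\ref{l:shift}, a pair with $a>b$ still gives the extra factor $(q/t)^{-(a,b)}$, and both sums at the end of the proof equal $-\sum_{b\in S}d_b$. Finally, the difference equation is solved as before, using $\theta h_u=q^{d_u}h_u$.
\end{proof}

\section{Final remarks and open problems}\label{s:final}

\subsection{}
Let $0\le q,t<1$, and let the $z_i$ be small and positive. Then $W(\sigma)z^\sigma$ defines a probability measure on $\cA(P)$ after normalization. Theorem~\ref{t:main} says that the expectation of $B_F$ is $\Psi_F\prod_u(1-h_u)/(1-th_u)$, which does not depend on~$q$. It is the probability that the reading process, with its weights normalized at each step, ends at~$F$.

\subsection{}
The weight $B_F(\sigma)$ vanishes unless $\sigma$ is positive on $P\sm F$. For $q\ne0$, however, $\sigma$ need not vanish on~$F$. We do not know a $(q,t)$-formula whose sum is over fillings of $P\sm F$ alone.

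\subsection{}
Our argument uses the minuscule property through Lemma~\ref{l:pairs}. When $|e_i|\ge2$, the function $\Omega_r$ can have a pole at infinity, and we have not proved an analogue of Lemma~\ref{l:res}. In particular, we make no claim about the general form of \cite[Conj.~1.5]{DKL}.

\subsection{}
A combinatorial proof of \eqref{eq:K} is asked for in \cite[$\S$7.9]{MPP}. The same question is open for \eqref{eq:main}. A natural goal is a randomized Hillman--Grassl or RSK correspondence for $d$-complete posets which explains the weights~$B_F$.

\end{document}
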